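\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}

\title{One Zero-Sum Game for Every Real Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The known reductions of a linear program to a single zero-sum game need a
bound on the size of a solution, which is available in advance only for
rational or algebraic data. We show that no bound is needed. For LPs with
$m$ constraints and $n$ variables we construct a symmetric game of
polynomial size whose payoffs are $0$, $\pm1$, and signed copies of the LP
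coefficients, in fixed positions. For all real data, every optimal strategy
contains a strictly complementary pair of optimal LP solutions or a
certificate of infeasibility, as the last nonzero one of $O(mn)$ blocks of
probabilities. This number of blocks is optimal up to a constant factor.
For $m=n$, any game of this kind needs $\Omega(n^3)$ pure strategies.
\end{abstract}

\section{Introduction and summary}

Can a linear program (LP) be solved by copying its coefficients into a
payoff matrix and asking for an optimal strategy? Dantzig \cite{dantzig}
proposed such a matrix in 1951. His symmetric game, stated in (\ref{B})
below, has $m+n+1$ pure strategies for an LP with $m$ constraints and $n$
variables. Writing it down takes no computation. However, as Dantzig knew,
some of its optimal strategies may say nothing about the LP.

Adler \cite{adler}, Brooks and Reny \cite{BR}, and von Stengel
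\cite[Theorem~7]{vS} have given games without this defect. The game in
\cite{vS} is Dantzig's game with one more row, and any of its max-min
strategies solves the LP or certifies that the LP or its dual is
infeasible. The most recent work, by Adler and von Stengel \cite{AvS},
simplifies these reductions and gives a variant that yields strictly
complementary solutions. All these games contain a number $M$ that has to
be at least the size of a solution yet to be found. For rational or
algebraic data, $M$ is obtained from their encoding. For real data, Adler
and von Stengel \cite[Section~7.2]{AvS} report that they know no strongly
polynomial way to get $M$ short of solving the LP. In that case their
reduction, which simplifies one in \cite{adler}, solves up to $m+n$ games,
each built from the solution of the one before.

Our first main result, Theorem~\ref{t-main} in Section~\ref{s-main}, is that
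one game suffices for all real data, with no bound~$M$. As in Dantzig's
game, the payoff matrix is skew-symmetric, and the LP coefficients are only
copied into it, possibly negated, at places that depend on $m$ and $n$
alone. All other payoffs are $0$, $1$, or $-1$. The game has polynomial
size and $3(mn+m+n)$ designated blocks of pure strategies. In \emph{every}
optimal strategy, the last nonzero block is, up to scaling, a strictly
complementary solution of Dantzig's game. It therefore gives optimal
solutions to the LP and its dual, or a certificate of infeasibility.

One would like to achieve this with a game about as small as Dantzig's. Our
second main result, Theorem~\ref{t-lower} in Section~\ref{s-lower}, shows
that this is impossible. It applies whenever the payoffs depend continuously
on the data and the LP solution is read off as one of finitely many
quotients of continuous functions. Then $\Omega(mn)$ quotients are needed,
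so our number of blocks is optimal up to a constant factor. If numerators
and denominators are linear in the probabilities and $m=n$, then the game
needs $\Omega(n^3)$ pure strategies. This bound is tight for continuous
payoffs (Proposition~\ref{p-tight}). For payoffs that are mere copies of the
data, our game has size $n^6$ up to logarithmic factors, and we do not know
the best exponent.

Section~\ref{s-dantzig} fixes notation and recalls the games of Dantzig and
von Stengel. The proof of Theorem~\ref{t-main} takes four steps.
Section~\ref{s-circuit} shows that a game can evaluate a circuit whose gates
measure how far a box is from a null space. Section~\ref{s-search} finds the
support of a strictly complementary solution by testing such numbers for
being zero. A circuit is continuous and cannot perform these tests, so it
has to guess their outcomes. Section~\ref{s-count} shows that only
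polynomially many sequences of guesses are plausible, because the tested
numbers occupy few orders of magnitude. Section~\ref{s-all} constructs a
circuit that keeps the correct sequence on a short list.
Section~\ref{s-related} compares the results and methods with earlier work.

\section{Dantzig's game and the bound \texorpdfstring{$M$}{M}}
\label{s-dantzig}

We mostly use the notation of \cite{vS}. Vectors are columns, $\0$ and $\1$
have all components $0$ and $1$, inequalities are componentwise, and
$[q]=\{1,\ldots,q\}$, with $[0]=\emptyset$. We write $\|x\|$ for the maximum
norm and $\chi_P\in\{0,1\}^q$ for the incidence vector of $P\subseteq[q]$.

For $A\in\reals^{m\times n}$, $b\in\reals^m$, $c\in\reals^n$, the primal and
dual LP are
\begin{align}
&\text{maximize } c\T x\quad\text{subject to}\quad Ax\le b,\quad x\ge\0,
\label{P}\\
&\text{minimize } b\T y\quad\text{subject to}\quad A\T y\ge c,\quad y\ge\0.
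\label{D}
\end{align}
Feasible $x$ and $y$ satisfy $c\T x\le y\T Ax\le b\T y$ (weak duality), so
they are optimal if $b\T y\le c\T x$. An optimal pair is \emph{strictly
complementary} if $y+(b-Ax)>\0$ and $x+(A\T y-c)>\0$.

By the minimax theorem, a zero-sum game with a skew-symmetric payoff matrix
$G=-G\T$ has value zero. Its min-max and max-min strategies coincide. They
are the probability vectors $z$ with $Gz\le\0$, and we call them
\emph{optimal}. Dantzig's game for (\ref{P}) and (\ref{D}) is
\begin{equation}
\label{B}
B=\left[\begin{matrix}0&A&-b\\-A\T&0&c\\b\T&-c\T&0\end{matrix}\right].
\end{equation}
Let $z=(y,x,t)\ge\0$ and $Bz\le\0$. If $t>0$, then $x\frac1t$ and $y\frac1t$
are feasible, and optimal by weak duality. If $t=0$ and the last inequality
of $Bz\le\0$ is strict, then
\begin{equation}
\label{cert}
Ax\le\0,\quad x\ge\0,\quad A\T y\ge\0,\quad y\ge\0,\quad b\T y-c\T x<0.
\end{equation}
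In that case $b\T y<0$, which shows that (\ref{P}) is infeasible, or
$c\T x>0$, which shows that (\ref{D}) is infeasible. The remaining case
$t=0=b\T y-c\T x$ is the defect of Dantzig's game. It can be avoided by a
good choice of~$z$: the Theorem of Tucker \cite{tucker} states that for every
skew-symmetric matrix $B$ there is some $z$ with
\begin{equation}
\label{strict}
z\ge\0,\qquad Bz\le\0,\qquad z-Bz>\0.
\end{equation}
See \cite[Section~7]{vS} for a proof from the minimax theorem. A reduction,
however, has to work with whichever optimal strategy it is given.

Von Stengel \cite[Theorem~7]{vS} achieves this by appending the row
$(\1\T,\1\T,-M)$ to~$B$. Here $M$ must be so large that, in particular,
feasible LPs have optimal solutions with $\1\T x+\1\T y+1\le M$. The
one-variable example
\begin{equation}
\label{example}
\delta^2x\ge\delta,\qquad x\ge0
\end{equation}
shows the difficulty. It is feasible for all $\delta\ge0$, and for
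$\delta>0$ all its solutions are at least $1/\delta$. Hence $M$ cannot depend
continuously on the data. In larger LPs, the small number $\delta$ may be
hidden in any of exponentially many subdeterminants.

\section{A game without a bound}
\label{s-main}

A \emph{pattern} in the parameters $a_1,\ldots,a_D$ is a matrix in which
each entry is one of the symbols $0$, $1$, $-1$, $a_i$, or $-a_i$. Assigning
real values to the parameters turns it into a real matrix, which we denote
by the same letter. For example, $B$ is a pattern in the $mn+m+n$ entries of
$A,b,c$. A \emph{block} of a game is an ordered set of pure strategies.
Given a mixed strategy, we use the same word for the vector of their
probabilities.

\begin{theorem}
\label{t-main}
From $m$ and $n$ alone one can construct, in time polynomial in $m+n$, a
skew-symmetric pattern $G$ in the entries of $A,b,c$ of order
\[
O\bigl(mn\,(m+n)^4\log^6(m+n)\bigr)
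\]
and a list of $3(mn+m+n)$ disjoint blocks of size $m+n+1$ with the following
property. For all real $A,b,c$, every optimal strategy of $G$ has a nonzero
block, and its last nonzero block $z=(y,x,t)$ fulfills $(\ref{strict})$. In
particular:
\begin{itemize}
\item[\textup{(a)}] If $t>0$, then $x\frac1t$ and $y\frac1t$ are strictly
complementary optimal solutions to $(\ref{P})$ and $(\ref{D})$.
\item[\textup{(b)}] If $t=0$, then $(\ref{cert})$ holds, which certifies that
$(\ref{P})$ or $(\ref{D})$ is infeasible.
\end{itemize}
\end{theorem}

The data need not be bounded or normalized, and forming the game does not
even compare two of them. Recovering the answer needs neither the data nor
a second strategy. All the work is therefore done by the game.

We deduce Theorem~\ref{t-main} from a statement about homogeneous equations.
The solutions to $Cx=\0$, $x\ge\0$ are closed under addition, so one of
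their supports $\{i\mid x_i>0\}$ contains all the others. We call it the
\emph{maximal support}~$S$.

\begin{theorem}
\label{t-support}
Let $C$ be a pattern in $a_1,\ldots,a_D$ with $q$ columns and at most $q$
rows, where $3\le D\le q^2$. One can construct, in time polynomial in $q$, a
skew-symmetric pattern $G$ in $a_1,\ldots,a_D$ of order $O(Dq^4\log^6q)$ and
a list of $3D$ disjoint blocks of size $q$ with the following property. For
all real $a_1,\ldots,a_D$ such that $S\ne\emptyset$, every optimal strategy
of $G$ has a nonzero block, and its last nonzero block $x$ fulfills $Cx=\0$
and has support~$S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-main} using Theorem~\ref{t-support}]
Let $C=[B~~I\,]$, with $q=2(m+n+1)$ and $D=mn+m+n$. The nonnegative vectors
in the null space of $C$ are the pairs $(z,-Bz)$ with $z\ge\0$ and
$Bz\le\0$. One of them fulfills (\ref{strict}) by Tucker's Theorem. Hence
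$S\ne\emptyset$, and every such pair with support $S$ fulfills
(\ref{strict}), which implies $z\ne\0$. It remains to replace each block of
Theorem~\ref{t-support} by its first half. Claims (a) and (b) follow from
(\ref{strict}) as in Section~\ref{s-dantzig}.
\end{proof}

One game of the same order of size can also decide the feasibility of each
of the two LPs separately. Let $B'$ and $B''$ be the matrix $B$ with $c$,
respectively $b$, replaced by~$\0$. Apply Theorem~\ref{t-support} to the
block-diagonal matrix formed by $[B~~I\,]$, $[B'~~I\,]$, and $[B''~~I\,]$. A
solution to (\ref{strict}) for $B'$ gives a feasible solution to (\ref{P}) or
a certificate that there is none, and $B''$ does the same for~(\ref{D}).

The next four sections prove Theorem~\ref{t-support}. In these sections,
$C$, $q$, and $D$ are as in that theorem.

\section{Games that evaluate circuits}
\label{s-circuit}

For $l,u\in\reals^q$, where $l\le u$ is not required, define
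\begin{equation}
\label{phi}
\varphi(l,u)=\min\{\,w\ge0\mid \exists x\in\reals^q:~
\|Cx\|\le w,~~ l-\1w\le x\le u+\1w\,\}.
\end{equation}
The pairs $(x,w)$ in (\ref{phi}) form a nonempty polyhedron that contains no
line, so the minimum is attained at a vertex. We have $\varphi(l,u)=0$ if
and only if $Cx=\0$ for some $x$ with $l\le x\le u$. Moreover, directly from
the definition,
\begin{equation}
\label{lip}
\varphi(ls,us)=s\,\varphi(l,u)\quad(s\ge0),\qquad
|\varphi(l,u)-\varphi(l',u')|\le\max\{\|l-l'\|,\|u-u'\|\}.
\end{equation}
It is important that the Lipschitz constant in (\ref{lip}) does not depend
on~$C$.

A \emph{circuit} defines nonnegative numbers $g_0=1,g_1,\ldots,g_N$ by $N$
gates. A \emph{form} for gate $j$ is a linear combination of
$g_0,\ldots,g_{j-1}$ with coefficients in $\{0,1,-1\}$. Gate $j$ is either
\begin{itemize}
\item a \emph{sum gate} $g_j=\max\{0,L(g)\}$ with a form $L$, or
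\item a \emph{box gate} $g_j=\varphi(l(g),u(g))$ with vectors $l$ and $u$ of
forms.
\end{itemize}
The \emph{size} of a circuit counts $1$ for each sum gate and $q$ for each
box gate. A box gate is \emph{positive} if the forms in $l$ have no negative
coefficients.

The following lemma writes a circuit as an LP. It uses the familiar device
of geometrically decreasing weights to give earlier gates priority over
later ones. Dantzig's game works without fail for the resulting LP.

\begin{lemma}
\label{l-circuit}
For a circuit of size $\sigma$ one can construct, in polynomial time, a
skew-symmetric pattern $G$ of order $O(\sigma)$, with disjoint blocks of
size $q$, one for each box gate, such that the following holds. For all real
$a_1,\ldots,a_D$ and every optimal strategy of $G$ there is some $\tau>0$ so
that the block of every positive box gate with value zero equals $x\tau$ for
some $x$ with $Cx=\0$ and $l(g)\le x\le u(g)$.
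\end{lemma}

\begin{proof}
Write each form as $L=L^+-L^-$, where $L^+$ consists of the terms with
positive coefficients. We define an auxiliary LP, all of whose variables are
nonnegative. It has a variable $\gamma_j$ for each gate $j\in[N]$, and
$\gamma_0$ is the constant~$1$. A sum gate gives the constraint
$\gamma_j\ge L(\gamma)$. A box gate has its own variables
$x^+,x^-\in\reals^q$ and the constraints
\begin{equation}
\label{boxlp}
\begin{gathered}
-\1\gamma_j\le C(x^+-x^-)\le\1\gamma_j\,,\qquad
l(\gamma)-\1\gamma_j\le x^+-x^-\le u(\gamma)+\1\gamma_j\,,\\
x^+\le u^+(\gamma)+\1\gamma_j\,,\qquad x^-\le l^-(\gamma)+\1\gamma_j\,.
\end{gathered}
\end{equation}
Finally, there are variables $\omega_{ji}$ with
\begin{equation}
\label{omega}
\omega_{ji}\ge\omega_{j-1,1}+\omega_{j-1,2}+\omega_{j-1,3}+\gamma_j
\qquad(j\in[N],~i\in[3]),
\end{equation}
where $\omega_{0i}=0$. We maximize $-(\omega_{N1}+\omega_{N2}+\omega_{N3})$.
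This is an LP of the form (\ref{P}) with $O(\sigma)$ variables and
constraints, whose data $\hat A,\hat b,\hat c$ are patterns. Let $G$ be
Dantzig's game for this LP. The block of a box gate consists of the pure
strategies for its variables~$x^+$.

We first show that $\gamma=g$ in every optimal solution. If a vector
$x=x^+-x^-$ fulfills the first line of (\ref{boxlp}), then its positive and
negative parts fulfill the second line. Hence a box gate restricts $\gamma$
exactly by $\gamma_j\ge\varphi(l(\gamma),u(\gamma))$, and $\gamma=g$ extends
to a feasible solution. By (\ref{omega}), the objective amounts to minimizing
$\sum_j3^{N-j}\gamma_j$. Consider a feasible solution and let
$\eps_j=\gamma_j-g_j$. For both types of gate, using (\ref{lip}), we have
$\eps_j\ge-\sum_{i<j}|\eps_i|$, and therefore
$\eps_j\ge|\eps_j|-2\sum_{i<j}|\eps_i|$. Thus
\[
\sum_{j=1}^N3^{N-j}\eps_j~\ge~
\sum_{i=1}^N|\eps_i|\Bigl(3^{N-i}-2\sum_{j=i+1}^N3^{N-j}\Bigr)
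~=~\sum_{i=1}^N|\eps_i|\,,
\]
so optimality requires $\gamma=g$.

Now let $(\hat y,\hat x,\tau)$ be an optimal strategy of $G$, and suppose
that $\tau=0$. Then $\hat A\hat x\le\0$, $\hat A\T\hat y\ge\0$, and
$\hat b\T\hat y\le\hat c\T\hat x$. There is some $\bar x\ge\0$ with
$\hat A\bar x<\hat b$: set all $x^+$ and $x^-$ to $\0$, and choose
$\gamma_1,\ldots,\gamma_N$ and then the $\omega_{ji}$ successively large
enough. Because $\hat c\le\0$,
\[
0\le\hat y\T\hat A\bar x\le\hat y\T\hat b\le\hat c\T\hat x\le0.
\]
Equality holds throughout, so $\hat y=\0$ and $\hat c\T\hat x=0$. The system
$\hat A\hat x\le\0$ consists of the above constraints with $\gamma_0$
replaced by~$0$. In $\hat x$, all $\omega_{Ni}$ are zero. By (\ref{omega}) so
are all $\omega_{ji}$ and $\gamma_j$, and by the second line of
(\ref{boxlp}) so are all $x^+$ and~$x^-$. Hence $(\hat y,\hat x,\tau)$ is the
zero vector and not a strategy, a contradiction.

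So $\tau>0$, and $\hat x\frac1\tau$ is optimal for the auxiliary LP. For a
positive box gate with $\gamma_j=g_j=0$, (\ref{boxlp}) gives $x^-=\0$,
$Cx^+=\0$, and $l(g)\le x^+\le u(g)$.
\end{proof}

Sum gates can copy and add gate values, and subtract them when the
difference is nonnegative. They also give
$\min\{g,g'\}=g-\max\{0,g-g'\}$ and $\max\{g,g'\}=g'+\max\{0,g-g'\}$.

A \emph{signal} is a vector of gate values of the form $(s,\pi s)$ with
$s\ge0$ and $\pi\in\{0,1\}^j$. We call $s$ its \emph{strength}. If $s>0$,
the signal \emph{carries} the string~$\pi$; a signal of strength zero
carries nothing. Any Boolean circuit can be applied to a signal, with a
constant factor in size, by using the minimum for ``and'' and subtraction
from $s$ for ``not''. This works however small $s$ is, and all outputs are
zero if $s=0$. Given a gate value $s'\le s$, we can also \emph{weaken} the
signal to $(s',\pi s')$ by taking the minimum of each component with~$s'$.

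\section{Finding the maximal support with zero tests}
\label{s-search}

For $P,Q\subseteq[q]$ consider the cone
\[
W(P,Q)=\{x\in\reals^q\mid Cx=\0,~~x_i\le0~(i\notin P),~~x_i\ge0~(i\notin Q)\},
\]
where positive components are allowed in $P$ and negative ones in~$Q$. Let
$\psi(P,Q)$ be the least $w\ge0$ for which some $x$ fulfills
\begin{equation}
\label{psi}
\|Cx\|\le w,\qquad -\chi_Q-\1w\le x\le\chi_P+\1w,\qquad \|x\|\ge1-w.
\end{equation}
This is the minimum of $2q$ numbers $\varphi(l,u)$ with
$l,u\in\{0,1,-1\}^q$: start from $l=-\chi_Q$ and $u=\chi_P$, and either
replace one $l_i$ by $1$ or one $u_i$ by~$-1$. Clearly $0\le\psi(P,Q)\le1$,
and
\begin{equation}
\label{trivial}
\psi(P,Q)>0\quad\Leftrightarrow\quad W(P,Q)=\{\0\}.
\end{equation}
In particular, $\psi(F,F)>0$ means that the columns of $C$ indexed by $F$
are linearly independent. To \emph{test} $(P,Q)$ is to ask if $\psi(P,Q)>0$,
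with answer $1$ for yes and $0$ for no.

The following search rests on an observation used by Adler \cite{adler} and
in \cite[Theorem~6]{vS}: a variable that is known to belong to $S$ no longer
needs its sign constraint. Let $\lambda=\lceil\log_2(q+1)\rceil$. Start with
$F=R=\emptyset$ and perform $q$ rounds of the following steps, where
$P_j=F\cup([j]-R)$ for $0\le j\le q$.
\begin{enumerate}
\item Test $(P_0,F)$, and set $j=0$ whatever the answer.
\item For $k=\lambda-1,\ldots,0$: let $j'=\min\{q,j+2^k\}$, test
$(P_{j'},F)$, and set $j=j'$ if the answer is~$1$.
\item If $j<q$, let $i=j+1$, add $i$ to $R$, test $(F\cup\{i\},F\cup\{i\})$,
and add $i$ to $F$ if the answer is~$1$. If $j=q$, test $(F,F)$ and change
nothing.
\end{enumerate}
The search makes exactly $T=q(\lambda+2)$ tests. It sees $C$ only through
their answers, and it is well defined even if these answers are wrong.

\begin{lemma}
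\label{l-search}
Suppose all tests are answered correctly, and let $h$ be the smallest
positive value of $\psi$ among them. Then the search ends with $R=S$, and
there is some $x$ with
\begin{equation}
\label{inbox}
Cx=\0,\qquad \chi_S\,h^q\le x\le\1\,2^q.
\end{equation}
\end{lemma}

\begin{proof}
The first test has a positive value, so $h$ exists, and $0<h\le1$. We show
that the following holds initially and after each round: $F\subseteq R$, the
columns of $C$ in $F$ are a basis of the span of the columns in $R$, and some
$x$ fulfills
\begin{equation}
\label{inv}
Cx=\0,\qquad x\ge\chi_R\,h^{|R|},\qquad\|x\|\le2^{|R|}-1.
\end{equation}
This implies $R\subseteq S$. Initially we take $x=\0$.

Consider a round. We have $\psi(P_0,F)>0$ because $P_0=F$. The cones
$W(P_j,F)$ grow with~$j$, so the bisection in step~2 finds the largest $j$
with $\psi(P_j,F)>0$. That pair has been tested in step 1 or~2, and hence
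$\psi(P_j,F)\ge h$.

Suppose $j<q$. Then $i=j+1$ is not yet in $R$, because otherwise
$P_{j+1}=P_j$. Choose $z\in W(P_j\cup\{i\},F)$ with $\|z\|=1$. Then $z$ and
$w=\max\{0,z_i\}$ fulfill (\ref{psi}) for the pair $(P_j,F)$, which shows
$z_i\ge h$. The vector $x'=2x+z\,h^{|R|}$ is in the null space of~$C$. Its
components are at least $h^{|R|}$ on $R$, at least $h^{|R|+1}$ at~$i$, and
nonnegative elsewhere because $F\subseteq R$. Also $\|x'\|\le2^{|R|+1}-1$.
So (\ref{inv}) holds for $R\cup\{i\}$, and step~3 updates the basis $F$
correctly.

Suppose $j=q$, and let $Cz=\0$, $z\ge\0$. By expressing the columns in $R$
by those in $F$, we get a vector in $W(P_q,F)=\{\0\}$ that agrees with $z$
outside~$R$. Hence $S\subseteq R$, that is, $R=S$.

After $q$ rounds, either the second case has occurred or $|R|=q$. In both
cases $R=S$, and (\ref{inv}) implies (\ref{inbox}).
\end{proof}

\section{Counting plausible answers}
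\label{s-count}

Fix real values of $a=(a_1,\ldots,a_D)$ and let $d=q+1$. The function $\psi$
may take exponentially many values, and its positive values may be
arbitrarily small. Nevertheless, they occupy few orders of magnitude, in the
following sense. The proof is a pigeonhole argument as in Siegel's lemma. A
closely related count for the minors of a real matrix is used in
\cite{openai}; see Section~\ref{s-related}.

\begin{lemma}
\label{l-gaps}
Let $r\ge2$ be an integer, and let $f_1,\ldots,f_K$ be positive values of
$\psi$ with $f_1\le\frac12$ and $f_{k+1}\le f_k^{\,r}$ for $1\le k<K$.
\begin{itemize}
\item[\textup{(a)}] If $r=2$, then $K=O(D\log q)$, with an absolute constant.
\item[\textup{(b)}] If $r=9d$, then $K<3D$.
\end{itemize}
\end{lemma}

\begin{proof}
From $f_{k+1}\le f_k^{\,r-1}f_k$ we get by induction
$f_{k+1}\le\frac12(f_1\cdots f_k)^{r-1}$ for $0\le k<K$. List the $r^K$
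products $f_1^{i_1}\cdots f_K^{i_K}$ with $0\le i_k<r$ in increasing order of
$\sum_k i_kr^{k-1}$. The quotient of a product and its predecessor is
$f_{k+1}/(f_1\cdots f_k)^{r-1}$ for some $k$, which is at most~$\frac12$. So
each product exceeds the sum of all later ones, and the $2^{r^K}$ subsets of
the list have different sums.

Each $f_k$ is the coordinate $w$ of a vertex of a polyhedron in $\reals^d$ as
in (\ref{phi}), with $l,u\in\{0,1,-1\}^q$. By Cramer's rule,
$f_k=\alpha_k(a)/\beta_k(a)$ with $\beta_k(a)\ne0$, where $\alpha_k$ and
$\beta_k$ are determinants of $d\times d$ patterns. They are integer
polynomials in $D$ variables of degree at most $d$, and the absolute values
of their coefficients sum to at most~$d!\,$. For each subset of the list,
form the corresponding sum of the polynomials
$\prod_k\alpha_k^{i_k}\beta_k^{r-1-i_k}$. Its value at $a$ is the subset sum
times the nonzero number $\prod_k\beta_k(a)^{r-1}$. We therefore obtain
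$2^{r^K}$ different polynomials.

These polynomials have degree at most $Krd$. Their coefficients are integers
of absolute value at most $r^K(d!)^{K(r-1)}\le2^{K(r-1)d^2}$, so each
coefficient has at most $2^{Krd^2}$ possible values. Counting the
polynomials and taking logarithms gives
\[
r^K\le Krd^2\binom{Krd+D}{D}.
\]
For both claims we can assume $\kappa=K/D\ge3$. Then $\kappa rd\ge12$, so the
binomial coefficient is at most $(e(\kappa rd+1))^D\le(3\kappa rd)^D$, and
\begin{equation}
\label{count}
r^{\kappa D}\le\kappa Drd^2\,(3\kappa rd)^D.
\end{equation}
For $r=2$, taking $D$th roots and using $D^{1/D}\le2$ gives
$2^\kappa\le24\kappa^2d^3$. Hence $\kappa=O(\log q)$, which shows~(a). For
$r=9d$, we shorten the sequence so that $\kappa=3$. Then (\ref{count}) states
$r^{3D}\le\frac{D}{27}\,r^{3}\,r^{2D}$, that is, $r^{D-3}\le D/27$. This is
false for all $D\ge3$, which shows~(b).
\end{proof}

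Now feed the search with an arbitrary string of answers $\pi\in\{0,1\}^j$,
where $j\le T$. Let $v_1,\ldots,v_j$ be the values of $\psi$ at the pairs that
it then tests, and let
\[
h(\pi)=\min\bigl(\{1\}\cup\{v_i\mid\pi_i=1\}\bigr),\qquad
\eta(\pi)=\max\bigl(\{0\}\cup\{v_i\mid\pi_i=0\}\bigr).
\]
We call $\pi$ \emph{$r$-plausible} if
\begin{equation}
\label{plausible}
2\eta(\pi)<h(\pi)^r,
\end{equation}
that is, if the numbers that $\pi$ declares to be zero are much smaller than
those that it declares to be positive. Strings of equal length are ordered
lexicographically.

\begin{lemma}
\label{l-plausible}
Let $j\le T$. For every $r\ge2$, the string of the first $j$ correct answers
is the largest $r$-plausible string of length~$j$. The number of
$r$-plausible strings of length $j$ is $O(D\log q)$ if $r=2$, and at most
$3D$ if $r=9d$.
\end{lemma}

\begin{proof}
Let $\pi<\pi'$ be $r$-plausible and first differ in position~$i$. Both lead
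to the same $i$th test, with the same value $v_i$, and $\pi_i=0$ and
$\pi'_i=1$. Hence
\begin{equation}
\label{drop}
0<h(\pi')\le v_i\le\eta(\pi)<\tfrac12h(\pi)^r.
\end{equation}
The correct string has $\eta=0<h$. It is therefore $r$-plausible, and it
cannot play the role of $\pi$ in (\ref{drop}), so it is the largest. If
$\pi^{(0)}<\cdots<\pi^{(K)}$ are $r$-plausible, then by (\ref{drop}) the
numbers $f_k=h(\pi^{(k)})$ for $k\in[K]$ are less than $\frac12$, hence values
of $\psi$, and fulfill the assumptions of Lemma~\ref{l-gaps}. This bounds
$K+1$ as claimed.
\end{proof}

\section{Keeping the correct answers on a short list}
\label{s-all}

The circuit for Theorem~\ref{t-support} maintains a list of signals that
carry strings of answers. For each test, it extends every string in both
ways, discards the implausible strings, and shortens the list again. The
next two lemmas provide the last two operations.

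\begin{lemma}
\label{l-filter}
Let $j\le T$ and $r\ge2$. There is a circuit of size $O(rTq^2)$ that computes,
from any signal $(s,\pi s)$ with $\pi\in\{0,1\}^j$, the number $s\,h(\pi)^r$
and a signal $(s',\pi s')$, where $s'>0$ if and only if $s>0$ and $\pi$ is
$r$-plausible.
\end{lemma}

\begin{proof}
Each test of the search leads to an update of two subsets of $[q]$ and a
counter. So a Boolean circuit of size $O(Tq\log q)$ computes from $\pi$ the
incidence vectors of the first $j$ tested pairs $(P,Q)$. Applied to the
signal, it gives $\chi_Ps$ and~$\chi_Qs$. By the homogeneity in (\ref{lip}),
the minimum of $2q$ box gates then gives $sv_i$, for each $i\in[j]$. Because
$0\le v_i\le1$,
\[
s\,h(\pi)=\min_{i\in[j]}\,\max\{sv_i,\,s-s\pi_i\},\qquad
s\,\eta(\pi)=\max_{i\in[j]}\,\min\{sv_i,\,s-s\pi_i\}
\]
(read as $s$ and $0$ if $j=0$). The size so far is $O(Tq^2)$. We weaken the
signal to strength $s\,h(\pi)$ and repeat the computation, which gives
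$s\,h(\pi)^2$, and so on up to $s\,h(\pi)^r$. Finally, we weaken the original
signal to the strength $s'=\max\{0,\,s\,h(\pi)^r-2s\,\eta(\pi)\}$.
\end{proof}

After this step few strings are left, but the circuit does not know which
signals carry them. It cannot simply keep the strongest signals, because
ties would make that choice discontinuous. Instead we cut all signals into
slices of common strength and treat each slice by a Boolean circuit, in the
manner of the Lov\'asz extension of a set function~\cite{lovasz}.

\begin{lemma}
\label{l-merge}
Let $K\ge2$, $K'\le K$, and $j\le T$. There is a circuit of size
$O(K^2T\log^2K)$ that maps $2K$ signals for strings of length $j$ to a list of
$K'$ such signals, with the following property. If the set $\Pi$ of strings
carried by the inputs fulfills $1\le|\Pi|\le K'$, then the last output of
positive strength is output number $|\Pi|$, and it carries the largest string
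in~$\Pi$.
\end{lemma}

\begin{proof}
We use a sorting network for $2K$ items with $O(K\log^2K)$ comparators
\cite{batcher}. First, define a Boolean circuit $E$ with $2K$ input words and
$K'$ output words, each of $j+1$ bits. It sorts the input words and, by
comparing neighbors, finds the number $k$ of different nonzero words. If
$k\in[K']$, it writes the largest word to output~$k$. All other outputs are
zero. The size of $E$ is $O(KT\log^2K)$.

With minima and maxima, sort the strengths of the input signals as
$\theta_1\ge\cdots\ge\theta_{2K}$, and let $\theta_{2K+1}=0$ and
$\Delta_i=\theta_i-\theta_{i+1}$. For each $i\in[2K]$, form the $i$th
\emph{slice} by replacing every component $g$ of every input signal with
\[
\min\{g,\theta_i\}-\min\{g,\theta_{i+1}\}.
\]
If $\Delta_i=0$, the slice is zero. If $\Delta_i>0$, then an input
$(s,\pi s)$ becomes $(1,\pi)\Delta_i$ if $s\ge\theta_i$, and $\0$ otherwise.
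In that case, let $\Pi_i\subseteq\Pi$ be the nonempty set of strings that are
carried with strength at least~$\theta_i$.

Apply $E$ to each slice, viewed as a signal of strength $\Delta_i$, and add
the results. Output $k$ is then the sum of $(1,\max\Pi_i)\Delta_i$ over all
$i$ with $\Delta_i>0$ and $|\Pi_i|=k$. The sets $\Pi_i$ are nested, so those of
equal size are equal, and this sum is a signal. It is zero if $k>|\Pi|$. For
the last $i$ with $\theta_i>0$ we have $\Delta_i>0$ and $\Pi_i=\Pi$, so output
$|\Pi|$ carries $\max\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-support}]
By Lemma~\ref{l-plausible}, we can fix $K=O(D\log q)$ with $K\ge3D$ so that
for all real $a$ and all $j\le T$ there are at most $K$ strings of length $j$
that are $2$-plausible. Let $(r_j,K_j)=(2,K)$ for $j<T$, and
$(r_T,K_T)=(9d,3D)$.

The circuit has layers $j=0,\ldots,T$, where layer $j$ is a list of $K_j$
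signals for strings of length~$j$. We maintain that \emph{the last signal of
positive strength in layer $j$ exists and carries the first $j$ correct
answers}. Layer~$0$ consists of the empty string with strength $g_0=1$,
followed by zero signals. To get layer~$j$, replace each signal $(s,\pi s)$
of layer $j-1$ by the two signals $(s,\pi s,0)$ and $(s,\pi s,s)$. Apply
Lemma~\ref{l-filter} with $r=r_j$ to each of these $2K$ signals. The strings
that are still carried are $r_j$-plausible and include the correct one. By
Lemma~\ref{l-plausible}, there are at most $K_j$ of them, and the correct one
is the largest. Hence Lemma~\ref{l-merge} with $K'=K_j$ produces layer $j$ as
required.

For each of the $3D$ signals $(s,\pi s)$ of layer $T$ we add an \emph{output
gate}
\begin{equation}
\label{output}
\varphi\bigl(\,\chi_{R(\pi)}\,s\,h(\pi)^q,~\1\,2^qs\,\bigr),
\end{equation}
where $R(\pi)$ is the final set $R$ of the search with answers~$\pi$. Here
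$\chi_{R(\pi)}s$ comes from a Boolean circuit, $s\,h(\pi)^q$ from
Lemma~\ref{l-filter}, and $2^qs$ from $q$ doublings. Each component of the
first argument is the minimum of $s\,h(\pi)^q$ and a component of
$\chi_{R(\pi)}s$. It is stored in a gate of its own, so that (\ref{output}) is
a positive box gate. Let $G$ be the game of Lemma~\ref{l-circuit} for this
circuit, and list the blocks of the output gates in the order of layer~$T$.

Consider an optimal strategy of $G$, and let $k$ be the position of the last
signal of positive strength $s$ in layer~$T$. Every later output gate is
$\varphi(\0,\0)=0$, so its block is zero by Lemma~\ref{l-circuit}. Signal $k$
carries the correct answers. With $x$ as in (\ref{inbox}), the vector $xs$
shows that output gate $k$ has value zero. By Lemma~\ref{l-circuit}, block $k$
is a nonnegative vector in the null space of $C$ that is positive on~$S$. Its
support is therefore $S$, and since $S\ne\emptyset$ it is the last nonzero
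block.

It remains to count gates, where $T=O(q\log q)$ and $\log K=O(\log q)$. The
uses of Lemma~\ref{l-filter} in the layers $j<T$ have total size
$O(KT^2q^2)$. Its uses in layer $T$ and the output gates have total size
$O(KTq^3)$. Both are $O(Dq^4\log^3q)$. The uses of Lemma~\ref{l-merge} have
total size $O(K^2T^2\log^2K)=O(D^2q^2\log^6q)$. Because $D\le q^2$, the order
of $G$ is $O(Dq^4\log^6q)$. The wiring of the circuit depends only on $q$
and~$D$ and can be written down in polynomial time.
\end{proof}

\section{Why a small game cannot work}
\label{s-lower}

Example (\ref{example}) suggests that a single quotient $x\frac1t$ is not
enough when the payoffs are continuous. As $\delta$ tends to zero, the
denominator $t$ tends to zero, so another denominator is needed for
$\delta=0$. We show that one LP can repeat this effect $\Omega(mn)$ times.

Fix $m$ and $n$. A \emph{continuous reduction} consists of a continuous map
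from the data $a=(A,b,c)$ to payoff matrices
$G(a)\in\reals^{N_1\times N_2}$, and of a finite set of \emph{rules}. A rule
$\rho$ is a triple of continuous functions
\[
t_\rho(a,\zeta)\in\reals,\qquad X_\rho(a,\zeta)\in\reals^n,\qquad
Y_\rho(a,\zeta)\in\reals^m
\]
of the data and of a pair $\zeta\in\reals^{N_1+N_2}$ of mixed strategies. The
rule is \emph{correct} at $(a,\zeta)$ if $t_\rho\ne0$ and $X_\rho/t_\rho$ and
$Y_\rho/t_\rho$ are optimal for (\ref{P}) and (\ref{D}). We require that some
rule is correct whenever both LPs are feasible and $\zeta$ is an
\emph{equilibrium} of $G(a)$, that is, a pair of a max-min and a min-max
strategy. It does not matter how that rule is found, and nothing is required
for infeasible LPs. A rule is \emph{linear} if its three functions are linear
in $\zeta$ and do not depend on~$a$. Theorem~\ref{t-main} gives a continuous
reduction with $3(mn+m+n)$ linear rules.

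Replacing $(A,b,c)$ by $(-A\T,-c,-b)$ exchanges the two LPs, so it suffices
to consider $m\ge n$.

\begin{theorem}
\label{t-lower}
Let $m\ge n\ge10$, $p=\lfloor n/3\rfloor$, and $L=p\,(m-2p-3)=\Omega(mn)$.
\begin{itemize}
\item[\textup{(a)}] Every continuous reduction has at least $L$ rules.
\item[\textup{(b)}] If its rules are linear, however many there are, then
$N_1+N_2\ge(p+1)L$. For $m=n$, this bound is $n^3/27-O(n^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu=m-2p-3\ge1$. For parameters $\theta\in[0,1]^p$ and $\delta_{ik}\ge0$
($i\in[p]$, $k\in[\mu]$), consider the following $m$ inequalities in
nonnegative variables $u,v,w\in\reals^p$:
\begin{equation}
\label{hard}
\begin{gathered}
\1\T u\ge1,\qquad u_i\le\delta_{i1}v_i\quad(i\in[p]),\qquad
\sum_{i=1}^{p-1}\delta_{i+1,1}\,v_i\le0,\\
\sum_{i=1}^p(\delta_{ik}u_i-\delta_{ik}^2v_i)\le0\quad(k\in[\mu]),\qquad
w\le\theta,\qquad\1\T w\ge\1\T\theta.
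\end{gathered}
\end{equation}
With $n-3p$ unused variables and $c=\0$, this is an LP (\ref{P}) whose data
$a(\delta,\theta)$ are continuous in the parameters. Its dual is feasible
with $y=\0$.

Number the $L$ pairs $(i,k)$ in lexicographic order, and write $\delta_j$ for
$\delta_{ik}$ if $(i,k)$ is the $j$th pair. We say that $\delta$ is at
\emph{stage} $j\in[L]$ if $\delta_1,\ldots,\delta_j$ are positive and its
other components are zero. At that stage, (\ref{hard}) has a solution with
$u_i=1$, $v_i$ large, $w=\theta$, and all other variables zero. Conversely,
in any solution the third constraint gives $v_{i'}=0$ for $i'<i$. The second
then gives $u_{i'}=0$ for all $i'\ne i$, and the first gives $u_i\ge1$. The
constraint for $k$ reduces to $\delta_{ik}u_i\le\delta_{ik}^2v_i$. So every
solution at stage $j$ fulfills
\begin{equation}
\label{blow}
\|v\|\ge1/\delta_j\,,\qquad w=\theta.
\end{equation}

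Fix $\theta$. For a point $\xi=(a,\zeta)$, let
$\Lambda_\rho(\xi)\in\reals^{1+p}$ consist of $t_\rho(\xi)$ and the components
of $X_\rho(\xi)$ that belong to~$w$. A \emph{chain from $j$} is a sequence of
rules $\rho_j,\ldots,\rho_L$ and points $\xi_j,\ldots,\xi_L$ such that, for
$j\le i\le L$,
\begin{equation}
\label{chain}
\Lambda_{\rho_i}(\xi_i)\text{ is a nonzero multiple of }(1,\theta),\qquad
\Lambda_{\rho_i}(\xi_k)=\0\quad(j\le k<i).
\end{equation}
We claim that for every $\delta$ at stage $j$ there is a chain from $j$ in
which $\xi_j$ consists of $a(\delta,\theta)$ and an equilibrium of its game,
and $\rho_j$ is correct at~$\xi_j$. For $j=L$, any equilibrium and a rule
that is correct for it will do, by (\ref{blow}).

Suppose the claim holds for some $j>1$, and let $\delta$ be at stage $j-1$.
Let its $j$th component run through a positive sequence that tends to zero,
and take a chain from $j$ as in the claim for each term. By passing to a
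subsequence, we can assume that the rules $\rho_j,\ldots,\rho_L$ are always the
same and that the points $\xi_j$ converge. Call the limit $\xi_{j-1}$. The
payoffs are continuous and equilibria are defined by weak inequalities, so
$\xi_{j-1}$ consists of $a(\delta,\theta)$ and an equilibrium of its game. For
$i>j$, continuity gives $\Lambda_{\rho_i}(\xi_{j-1})=\0$. Along the sequence,
$X_{\rho_j}(\xi_j)$ converges, whereas the norm of
$X_{\rho_j}(\xi_j)/t_{\rho_j}(\xi_j)$ tends to infinity by (\ref{blow}). Hence
$t_{\rho_j}(\xi_j)\to0$. Because
$\Lambda_{\rho_j}(\xi_j)=(1,\theta)\,t_{\rho_j}(\xi_j)$, we also get
$\Lambda_{\rho_j}(\xi_{j-1})=\0$. Let $\rho_{j-1}$ be correct at $\xi_{j-1}$.
Putting $\rho_{j-1}$ and $\xi_{j-1}$ in front of any one chain of the
subsequence gives the required chain from $j-1$. This proves the claim.

So for each $\theta$ there is a chain from~$1$. Its $L$ rules are different
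by (\ref{chain}), which shows~(a).

For (b), choose one such chain for each $\theta$. There are finitely many
sequences of $L$ rules, and the cube $[0,1]^p$ is not covered by finitely many
hyperplanes. Hence the same sequence $\rho_1,\ldots,\rho_L$ occurs for $p+1$
affinely independent vectors $\theta^{(0)},\ldots,\theta^{(p)}$. Let
$\zeta_i^{(k)}\in\reals^{N_1+N_2}$ be the strategy pair in the point $\xi_i$
of the chain for $\theta^{(k)}$. Suppose that these $(p+1)L$ vectors are
linearly dependent, and let $i$ be the largest subscript that has a nonzero
coefficient in such a dependence. By (\ref{chain}), the linear map
$\Lambda_{\rho_i}$ turns it into a linear dependence of the vectors
$(1,\theta^{(k)})$, a contradiction. So the vectors are independent, and
$N_1+N_2\ge(p+1)L$.
\end{proof}

By Theorem~\ref{t-main}, the bound in (a) is tight up to a constant factor.
When $m$ and $n$ are of the same order, so is the bound in~(b).

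\begin{proposition}
\label{p-tight}
There is a continuous reduction with $3(mn+m+n)$ linear rules and
$N_1=N_2=O(mn(m+n))$.
\end{proposition}

\begin{proof}
The number $\varphi(l,u)$ is the minimum over $x$ of the largest of $\|Cx\|$
and the components of $l-x$ and $x-u$. Taking $x=\0$ shows that it is at most
$\max\{\|l\|,\|u\|\}$, so that $\|x\|$ can be restricted to twice this number.
Hence $\varphi$ is continuous in $C$, $l$, and $u$ together, and all gate
values of a circuit are continuous functions of the data.

Take the circuit behind Theorem~\ref{t-main} and keep only its $3D$ output
gates (\ref{output}). Their arguments are now given directly, as these
continuous nonnegative functions times~$g_0$. The proof of
Lemma~\ref{l-circuit} is unchanged if the coefficients of $g_0$ are arbitrary
real numbers, except that they become entries of~$\hat b$. We get a game of
order $O(Dq)$ with continuous payoffs, in which the last nonzero block has
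the same properties as before.
\end{proof}

\section{Discussion and related work}
\label{s-related}

The closest results are those of von Stengel \cite[Theorem~7]{vS} and Adler
and von Stengel \cite{AvS}. Their games are far smaller than ours and remain
the ones to use when a valid $M$ is at hand. Given such a bound,
\cite[Remark~2]{AvS} already obtains the full strict complementarity
(\ref{strict}). Without it, \cite[Theorem~5]{AvS} solves up to $m+n$ games,
with Gaussian elimination in between. Theorem~\ref{t-main} needs one game
and no computation with the data, and Theorem~\ref{t-lower} shows that a
larger game is the unavoidable price. Like the reduction in
\cite[Theorem~5]{AvS}, Theorems \ref{t-main} and~\ref{t-support} hold over
every ordered field. Their proofs use only the basic theory of linear
inequalities and the counting of integer polynomials, and take no limits.

A recent unreviewed preprint by OpenAI \cite{openai} presents a strongly
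polynomial algorithm for linear programming, and Li, Tang, and Fang
\cite{LTF} give a faster version. With such an algorithm, a strongly
polynomial ``reduction'' could solve the LP by itself and ignore the game.
For this reason, Adler and von Stengel \cite[Section~7.1]{AvS} restrict, for
rational data, what a reduction may compute. Our reduction is as restricted
in its use of the data as Dantzig's. Apart from signs, it is a projection in
the sense of Valiant \cite{valiant}. We use no result of \cite{openai} or
\cite{LTF}, but there is a shared idea. As described in
\cite[Section~4.2]{LTF}, a count of polynomials in \cite[Section~5]{openai}
bounds the size of a ``dissociated'' set of minors in dimension $N$ by
$O(N^2\log N)$. Lemma~\ref{l-gaps}(a) is a bound of the same type for the
values of~$\psi$.

Encoding logical computations by linear inequalities goes back at least to
Dobkin, Lipton, and Reiss \cite{DLR}. Oliveira and Pudl\'ak \cite{OP} study
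monotone circuits whose gates are LPs, and combine such gates into a single
LP. Lemma~\ref{l-circuit} is in this tradition. The additional obstacle in
our setting is that the branching depends on whether real numbers are exactly
zero, which Sections \ref{s-count} and~\ref{s-all} overcome.

Large constants are also avoided in the initialization of interior point
methods. The self-dual embedding of Ye, Todd, and Mizuno \cite{YTM} relies on
getting a strictly complementary solution of the auxiliary LP, rather than an
arbitrary optimal one. Dadush, Koh, Natura, Olver, and V\'egh \cite{DKNOV}
use several stages, each started from the output of the previous one. For
semidefinite programs, Elliott, Ickstadt, Theobald, and Tsigaridas
\cite{EITT} extend the game of \cite{vS} under a constraint qualification,
again with a bound on the solutions.

We leave open the smallest order of a pattern as in Theorem~\ref{t-main}. For
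$m=n$, it is $\Omega(n^3)$ and $O(n^6\log^6n)$.

\end{document}
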